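\documentclass[12pt]{article}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\CD}{{\cal D}}
\newcommand{\CL}{{\cal L}}
\newcommand{\CE}{{\cal E}}
\newcommand{\KK}{{\rm KK}}

\begin{document}

\title{\Large\bf The Muon Magnetic Moment and the\\ Shape of Universal Extra Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the complete one-loop contribution of standard model Kaluza-Klein modes to the muon anomalous magnetic moment. The result holds to all orders in the Higgs VEV, on any compact space where the lepton zero modes are chiral and covariantly constant. It corrects the published results and reverses their sign: one extra dimension of radius $R$ gives $+m_\mu^2R^2(7g^2-3g'^2)/1536$ at leading order. In six dimensions we derive the running of the dimension-ten dipole operator, and find the finite part of the loop in closed form for the orbifolds $T^2/Z_N$ and for the sphere.
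\end{abstract}

\section{Introduction}

Extra dimensions are called universal when every standard model field propagates in them \cite{ACD}. The zero modes then have flat profiles, a single Kaluza-Klein (KK) mode cannot couple to them, and the KK modes affect low-energy measurements only through loops. Two such dimensions are of special interest, since anomaly cancellation then restricts the number of generations \cite{DP}. The theory has a cutoff $M_s$, so an observable such as $a_\mu=(g_\mu-2)/2$ receives both a KK loop contribution $a_\mu^\KK$ and a short distance contribution from local operators.

After an estimate by Agashe, Deshpande and Wu \cite{ADW}, $a_\mu^\KK$ was computed by Appelquist and Dobrescu \cite{AD} and by Rizzo \cite{Rizzo}. For one extra dimension with $1/R=300$ GeV their formulas give $-1.3\times10^{-10}$ and $-4\times10^{-10}$, respectively. The first of these has been adopted in later work \cite{HKP}. For two extra dimensions, Ref.~\cite{AD} estimated the divergent KK sum by truncating it. The closest related computations are that of $a_\mu$ in a 5-dimensional supersymmetric model by Cacciapaglia, Cirelli and Cristadoro \cite{CCC}, and those of $b\to s\gamma$ in five and six dimensions \cite{BPSW,FH}. They involve the same kinds of $W$ loops, and we use them as checks. Dipole moments have also been studied for the top quark in universal extra dimensions \cite{top} and for the muon in a warped one \cite{BDR}.

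Here we obtain $a_\mu^\KK$ for a general compactification, flat or curved, without expanding in the electroweak scale. It depends on the compact space only through the spectra of the Laplacians on functions and on one-forms. In the flat case we confirm the photon and $Z$ terms of Ref.~\cite{AD}, but two of its $W$ coefficients are incorrect. The $W$ loops, which were discarded as subleading in Ref.~\cite{Rizzo}, are in fact the largest contribution, and they make $a_\mu^\KK$ positive. The value for $1/R=300$ GeV is $+1.9\times10^{-10}$. In six dimensions we replace the truncated sum by a renormalized one, so that all dependence on physics at $M_s$ resides, at this order, in one running coefficient.

Section 2 defines the class of compactifications and puts the lepton Lagrangian in a convenient form. Section 3 contains the loop computation, its checks, and the results for one extra dimension, including boundary terms. Section 4 treats the 6-dimensional standard model, and Section 5 summarizes.

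\section{Universal extra dimensions}

Let spacetime be the product of Minkowski space and a compact connected Riemannian manifold or orbifold $X$, of dimension $\delta$ and volume $V$. Indices $\rho,\sigma,\tau$ are 4-dimensional, $a$ labels an orthonormal frame on $X$, and $\alpha,\beta$ run over both. The signature is $(+,-,\dots,-)$. The gauge fields and the Higgs doublet are ordinary tensor fields on $X$, and the Higgs VEV is constant. We normalize the action by averaging over $X$, so that the couplings below are the 4-dimensional ones. The $(4+\delta)$-dimensional couplings are $\hat g=\sqrt V g$, and so on.

The muon resides in a weak doublet $\CL=(\CL_\nu,\CL_\mu)$ and a singlet $\CE$. Collect these into $\Psi=(\CL_\mu,\CE)^T$ and $N=(\CL_\nu,0)^T$, and let Pauli matrices $\tau_i$ act on the two entries. In terms of the $(4+\delta)$-dimensional Dirac matrices $\Gamma^\alpha$, define
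\begin{equation}
\gamma^\alpha=\Gamma^\alpha\tau_1~,\qquad \chi=\tau_3~,\qquad
\overline\Psi=\Psi^\dagger\gamma^0~,\qquad \overline N=N^\dagger\gamma^0~.
\end{equation}
The $\gamma^\alpha$ form a Clifford algebra, and $\chi$ anticommutes with all $4+\delta$ of them. For even $\delta$, giving $\CL$ and $\CE$ opposite $(4+\delta)$-dimensional chiralities is a projection that commutes with $\gamma^\alpha$ and $\chi$, so it does not affect this algebra. Neglecting neutrino masses, the lepton Lagrangian is
\begin{align}
&\overline\Psi\,(i\gamma^\alpha D_\alpha-m)\Psi+\overline N i\gamma^\alpha\nabla_\alpha N
+Z_\alpha\overline\Psi\gamma^\alpha(g_V+g_A\chi)\Psi-y\,\overline\Psi(h-i\chi G^0)\Psi\nonumber\\
&+\Big(\frac g{\sqrt2}W^-_\alpha\overline\Psi\gamma^\alpha N-\sqrt2\,y\,G^-\overline\Psi N+{\rm h.c.}\Big)~,
\label{lag}
\end{align}
apart from the $Z$ coupling of the neutrino, which is not needed. Here $m=m_\mu$, $y=gm/2M_W$, $D_\alpha=\nabla_\alpha+ieA_\alpha$ on $\Psi$, $W^-$ and $G^-$, and
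\begin{equation}
g_V=\frac{g\,(s^2-1/4)}{\cos\theta_W}~,\qquad g_A=-\frac{g}{4\cos\theta_W}~,\qquad s\equiv\sin\theta_W~.
\end{equation}
This is the standard model Lagrangian with $\gamma_5$ replaced by $-\chi$. The mass term is proportional to the identity, so no mixing angles between doublet and singlet KK modes will appear.

The derivative $\nabla_a$ on the leptons contains the spin connection, and may contain a fixed $U(1)$ background common to $\CL$ and $\CE$. Let $\CD=i\gamma^a\nabla_a$. We make two assumptions about the zero modes $U$ of $\CD$ in the field $\Psi$:
\begin{itemize}
\item[(i)] they are covariantly constant, $\nabla_aU=0$;
\item[(ii)] they form one 4-dimensional Dirac spinor, on which $\chi=-\gamma_5$, where $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$.
\end{itemize}
The first expresses universality. The second says that the light doublet is left-handed and the light singlet is right-handed. Both hold on $S^1/Z_2$ and on $T^2/Z_N$, which includes the chiral square $T^2/Z_4$ \cite{square}. They also hold on a two-sphere with any metric, if the background cancels the spin connection of the zero mode, as in the monopole models of Ref.~\cite{sphere}. We count only standard model fields in the loops, so fluctuations of the metric and of the background are not included.

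These assumptions have two consequences. First, on a covariantly constant spinor multiplied by a differential form, $\gamma^a\nabla_a$ acts as $d+d^\dagger$ on the form \cite{LM}. Hence, for a function $\phi$ and a one-form $v$,
\begin{equation}
\CD^2(\phi\,U)=-(\Delta_0\phi)\,U~,\qquad
\CD^2(\sla v\,U)=-\gamma^a(\Delta_1v)_a\,U~,
\label{eigen}
\end{equation}
where $\Delta_0$ and $\Delta_1$ are the non-negative Hodge Laplacians of $X$. A muon that emits a boson in an eigenmode with eigenvalue $\lambda$ is therefore left in a state with $\CD^2=-\lambda$.

Second, let $\Pi$ be the orthogonal projector on the zero modes, and let $O$ be an operator on $X$ containing an odd number of matrices $\gamma^a$. Then $\Pi O\Pi$ commutes with $\gamma_5$ and anticommutes with $\chi$. By (ii) these two matrices agree up to a sign on the range of $\Pi$, so
\begin{equation}
\Pi\,O\,\Pi=0~.
\label{odd}
\end{equation}
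In particular $\Delta_1$ has no zero modes. For a harmonic $v$, the spinor $\sla vU$ would be a zero mode of $\CD$ by Eq.~(\ref{eigen}), and would then vanish by Eq.~(\ref{odd}).

We use the $(4+\delta)$-dimensional Feynman gauge, with the $W$ gauge-fixing function made covariant with respect to the external photon \cite{Fuji}. (Background gauges were applied to these models in Ref.~\cite{BPSW}.) The external photon is constant on $X$ and has only 4-dimensional components. The terms quadratic in the charged bosons are then
\begin{equation}
W^{+\alpha}\big[(D^\rho D_\rho+\Delta+M_W^2)\,\eta_{\alpha\beta}+2ieF_{\alpha\beta}\big]W^{-\beta}
-G^+(D^\rho D_\rho+\Delta_0+M_W^2)\,G^-~,
\label{Wlag}
\end{equation}
where $\Delta$ acts as $\Delta_0$ on $W_\rho$ and as $\Delta_1$ on $W_a$. The neutral bosons have the same form with $e=0$ and their own masses. No propagator or external photon vertex mixes $W_\rho$, $W_a$ and $G$.

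\section{$g_\mu-2$ from KK modes on a general space}

Let $p$ and $p'$ be the muon momenta, $q=p'-p$ and $\bar p=(p+p')/2$. Normalize the tree-level vertex to $\gamma^\rho$. By the Gordon identity, $a_\mu$ is $-m$ times the coefficient of $\bar p^\rho$ in the vertex at $q^2=0$. We write $\simeq$ for equality between the on-shell spinors, up to terms proportional to $\gamma^\rho$ or $q^\rho$ and terms containing $\chi$. None of these contributes to $a_\mu$. The Dirac equation gives
\begin{equation}
\gamma^\rho\sla q\simeq-\sla q\gamma^\rho\simeq2\bar p^\rho~,\qquad
\sla{\bar p}\gamma^\rho\sla{\bar p}\simeq2\bar p^\rho\sla{\bar p}\simeq2m\bar p^\rho~,\qquad
\sla q\gamma^\rho\sla q\simeq0~.
\label{gordon}
\end{equation}

There are two classes of vertex graphs. Either a neutral boson ($A,Z,h,G^0$) is exchanged and the photon attaches to $\Psi$, or a neutrino is exchanged and the photon attaches to $W^-$ or $G^-$. Self-energy and $\gamma$--$Z$ mixing graphs do not produce $\bar p^\rho$. A single KK line cannot end on a tree vertex with two zero modes, by orthogonality.

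Expand the virtual boson in real eigenmodes $\phi$ or $v$, normalized so that $\phi^2$ or $|v|^2$ averages to one, and consider a mode with eigenvalue $\lambda$. By Eq.~(\ref{eigen}) the $\Psi$ propagator acts as
\begin{equation}
\frac{i(\sla k+\CD+m)}{k^2-\lambda-m^2}~,
\end{equation}
and the neutrino propagator is the same with $m=0$. The two boson vertices supply either zero or two matrices $\gamma^a$, so terms linear in $\CD$ vanish by Eq.~(\ref{odd}). The only quadratic term is $\CD\gamma^\rho\CD=\lambda\gamma^\rho$, whose contribution is $\simeq0$. We may therefore drop $\CD$ from all numerators. What remains is a 4-dimensional graph in which every squared mass in the denominators is raised by $\lambda$.

For use in Section 4 we evaluate this graph in $d=4-2\epsilon$ non-compact dimensions, with $\chi$ anticommuting. Write it as
\begin{equation}
-i\int\frac{d^dk}{(2\pi)^d}\,\frac{{\cal N}^\rho}{D_1D_2D_3}~.
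\end{equation}
Give Feynman parameters $x_1,x_2$ to the two propagators adjacent to the photon, and set $x=x_1+x_2$. After shifting the loop momentum, the combined denominator at $q^2=0$ is $\ell^2-K$, where
\begin{align}
K_B&=\lambda+(1-x)M_B^2+x^2m^2~,\qquad B=A,Z,h~,\nonumber\\
K_W&=\lambda+xM_W^2-x(1-x)m^2~,
\label{K}
\end{align}
and $M_A=0$. The Goldstone bosons have the denominators $K_Z$ and $K_W$. Numerator terms quadratic in $\ell$ or in $(x_1-x_2)q$ are $\simeq0$, and linear terms integrate to zero. We can thus set $\ell=0$ and $x_1=x_2$ in ${\cal N}^\rho$, and replace $dx_1dx_2$ by $x\,dx$. If ${\cal N}^\rho\simeq2m\,n(x)\,\bar p^\rho$, the graph contributes
\begin{equation}
\frac{m^2}{8\pi^2}\,(4\pi)^\epsilon\,\Gamma(1+\epsilon)\int_0^1dx\,\frac{x\,n(x)}{K^{1+\epsilon}}
\label{master}
\end{equation}
to $a_\mu$. It remains to find $n(x)$ for each boson.

For neutral exchange the fermion momenta are $k=p-x\bar p$ and $k'=p'-x\bar p$. Eq.~(\ref{gordon}) gives
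\begin{align}
\sla k'\gamma^\rho\sla k&\simeq-2m\,x(1-x)\,\bar p^\rho~,\qquad
\sla k'\gamma^\rho+\gamma^\rho\sla k\simeq-2x\,\bar p^\rho~,\nonumber\\
\sla k\gamma^\rho\sla k'&\simeq2m\,(1-x)(2-x)\,\bar p^\rho~.
\end{align}
Defining $T^\rho_\pm=(\sla k'\pm m)\gamma^\rho(\sla k\pm m)$, we obtain
\begin{align}
T^\rho_\pm&\simeq-2m\,x\,(1-x\pm1)\,\bar p^\rho~,\nonumber\\
\gamma^\sigma T^\rho_\pm\gamma_\sigma&\simeq-2\sla k\gamma^\rho\sla k'\pm4m(k+k')^\rho-(d-4)T^\rho_\mp\nonumber\\
&\simeq-4m(1-x)(2-x\mp2)\,\bar p^\rho-(d-4)T^\rho_\mp~.
\end{align}
Since $\chi T_+^\rho\chi=-T_-^\rho$, the numerator for $Z_\sigma$ is $g_V^2\gamma^\sigma T_+^\rho\gamma_\sigma+g_A^2\gamma^\sigma T_-^\rho\gamma_\sigma$. For a one-form mode, $\gamma^\sigma T_\pm^\rho\gamma_\sigma$ is replaced by $-\sla vT_\pm^\rho\sla v=-|v|^2T_\mp^\rho$. The numerators for $h$ and $G^0$ are $-y^2T_+^\rho$ and $-y^2T_-^\rho$. Therefore
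\begin{align}
n(Z_a)&=-g_V^2x^2+g_A^2x(2-x)~,\nonumber\\
n(Z_\sigma)&=2g_V^2x(1-x)-2g_A^2(1-x)(4-x)+(d-4)\,n(Z_a)~,\nonumber\\
n(h)&=y^2x(2-x)~,\qquad n(G^0)=-y^2x^2~.
\label{nneutral}
\end{align}
The photon terms follow from $g_V\to e$, $g_A\to0$.

For charged exchange the neutrino momentum is $k=x\bar p$, and the boson momenta are $l=p-k$ and $l'=p'-k$. The doublet projector $(1+\chi)/2$ reduces to a factor $1/2$. From Eq.~(\ref{Wlag}), the numerator for $W_\sigma$ is
\begin{equation}
\frac{g^2}4\,\gamma^\sigma\sla k\gamma^\tau
\Big[(l+l')^\rho\eta_{\sigma\tau}+2\big(q_\sigma\delta^\rho_\tau-q_\tau\delta^\rho_\sigma\big)\Big]~.
\label{Wnum}
\end{equation}
We have $l+l'=2(1-x)\bar p$ and $\gamma^\sigma\sla k\gamma_\sigma=(2-d)\sla k$. Using $q\cdot\bar p=0$ we also find $\sla q\sla k\gamma^\rho\simeq-\gamma^\rho\sla k\sla q\simeq2mx\,\bar p^\rho$. The fields $W_a$ and $G^-$ have no magnetic coupling, and their numerators are $-(l+l')^\rho\sla k$ multiplied by $g^2/4$ and $y^2$, respectively. Thus
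\begin{align}
n(W_a)&=-\frac{g^2}4\,x(1-x)~,\qquad n(G^-)=-y^2x(1-x)~,\nonumber\\
n(W_\sigma)&=\frac{g^2}2\,x(1+x)+(d-4)\,n(W_a)~.
\label{ncharged}
\end{align}

Adding all graphs at $d=4$ gives our main result,
\begin{equation}
a_\mu^\KK=\sum_{\lambda\in{\rm spec}\,\Delta_0,\ \lambda>0}f_0(\lambda)\;+\sum_{\lambda\in{\rm spec}\,\Delta_1}f_1(\lambda)~,
\label{main}
\end{equation}
where eigenvalues are counted with multiplicity and
\begin{align}
f_0(\lambda)=\frac{m^2}{8\pi^2}\int_0^1\!dx\,\bigg\{&\frac{2e^2x^2(1-x)}{K_A}
+\frac{2x(1-x)\big[g_V^2x-g_A^2(4-x)\big]-y^2x^3}{K_Z}\nonumber\\
&+\frac{\frac12g^2x^2(1+x)-y^2x^2(1-x)}{K_W}+\frac{y^2x^2(2-x)}{K_h}\bigg\}~,\label{f0}\\
f_1(\lambda)=\frac{m^2}{8\pi^2}\int_0^1\!dx\,\bigg\{&-\frac{e^2x^3}{K_A}
+\frac{g_A^2x^2(2-x)-g_V^2x^3}{K_Z}-\frac{g^2x^2(1-x)}{4K_W}\bigg\}~.\label{f1}
\end{align}
No mass has been neglected. The sums converge for $\delta=1$. For $\delta\ge2$, Eq.~(\ref{main}) gives the contribution of each level, and the sum needs a regulator.

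For heavy levels we set $K\to\lambda$ and use $e^2+g_V^2=(g^2+9g'^2)/16$ and $g_A^2=(g^2+g'^2)/16$. Then
\begin{equation}
f_0=\frac{m^2\,(11g^2+g'^2+4y^2)}{384\pi^2\lambda}+O(\lambda^{-2})~,\qquad
f_1=-\frac{m^2\,(g^2+11g'^2)}{768\pi^2\lambda}+O(\lambda^{-2})~.
\label{asym}
\end{equation}
For $\delta=1$ the eigenforms of $\Delta_1$ are $d\phi$, and for an oriented surface they are $d\phi$ and $*d\phi$. In these cases each KK level, of mass $M_j=\sqrt{\lambda_j}$ and degeneracy $D_j$, contributes $D_j(f_0+\delta f_1)$. Dropping $y^2\approx2\times10^{-7}$, we find at leading order
\begin{equation}
a_\mu^\KK=\frac{\alpha}{24\pi\sin^22\theta_W}\Big[11-10s^2-\frac\delta2\,(1+10s^2)\Big]\sum_jD_j\frac{m^2}{M_j^2}~.
\label{corrected}
\end{equation}
The corresponding bracket in Ref.~\cite{AD} is $-3+4s^2-\frac\delta2(3+8s^2)$, which is negative for every $\delta$. Ours is $8.69-1.66\,\delta$ for $s^2=0.231$, and is positive for $\delta\le5$. On products of flat orbifolds, Eq.~(\ref{corrected}) holds level by level, provided $\delta$ is replaced by the total dimension of those factors in which the level carries momentum. One-forms along the other factors are projected out.

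Because the sign differs from the published one, we give four checks.

First, $f_0(0)$ must be the one-loop standard model result \cite{SM}. For $m\ll M_W$, Eq.~(\ref{f0}) indeed gives
\begin{equation}
f_0(0)=\frac\alpha{2\pi}+\frac{m^2(g_V^2-5g_A^2)}{12\pi^2M_Z^2}+\frac{5g^2m^2}{96\pi^2M_W^2}~.
\end{equation}

Second, we repeat the $W$ computation in the ordinary Feynman gauge used in Ref.~\cite{AD}. The bracket in Eq.~(\ref{Wnum}) acquires the term $-l'_\sigma\delta^\rho_\tau-l_\tau\delta^\rho_\sigma$. This adds
\begin{equation}
-\frac{g^2}4\big(\sla l'\sla k\gamma^\rho+\gamma^\rho\sla k\sla l\,\big)\simeq-\frac{g^2m}4\,\{\sla k,\gamma^\rho\}
\end{equation}
to the numerator, and hence $-g^2x/4$ to $n$. The mixed $W$--$G$ graphs present in this gauge have $n=+g^2x/4$, and the mixed $W_\sigma$--$W_a$ graphs are $\simeq0$, so the total is unchanged. In the notation of Ref.~\cite{AD}, where a graph contributes $c\,\alpha m^2/(8\pi M_j^2)$, we get
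\begin{equation}
c(W^\rho)=\frac5{6s^2}~,\qquad c(G^\pm)=\frac1{3s^2}~,\qquad c(W^4)=-\frac1{12s^2}~.
\label{cW}
\end{equation}
Ref.~\cite{AD} has $c(W^\rho)=-1/(3s^2)$ and $c(W^4)=-1/(6s^2)$. Its value of $c(G^\pm)$ and its four neutral coefficients agree with ours.

Third, the two graphs in question also occur in the supersymmetric model of Ref.~\cite{CCC}. Eq.~(37) of that paper evaluates to $5/(6s^2)$ in the present normalization. Its Eq.~(40), which counts two real scalars per gauge boson, evaluates to $2\times(-1/12s^2)$. Both agree with Eq.~(\ref{cW}).

Fourth, the full dependence on $u=\lambda/M_W^2$ can be tested against $b\to s\gamma$. For small $m$, the $W$ terms of $f_0+f_1$ and of $f_1$ are polynomials in $u$ plus
\begin{equation}
\frac{g^2m^2}{16\pi^2M_W^2}\,\ln\frac u{1+u}\;\times\;\frac{u^2(3u-1)}2\quad{\rm and}\quad
\frac{g^2m^2}{16\pi^2M_W^2}\,\ln\frac u{1+u}\;\times\;\frac{u^2(1+u)}2~,
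\end{equation}
respectively. The coefficient of the logarithm determines the numerator of the $x$ integral. In $b\to s\gamma$ the same logarithm comes from the massless up quark. Emission from the $W$ line is isolated by subtracting $2/3$ of the gluon dipole function $F$ from the photon dipole function $A$. In Eqs.~(17)--(22) of Ref.~\cite{FH}, the coefficient of this logarithm in $A-\frac23F$ is $u^2(3u-1)/2$ for the fields present in five dimensions, and $u^2(1+u)/2$ for the additional scalar, exactly as above.

The positive sign does not rely on the heavy mass expansion. For $\delta\le2$, the $g^2$ part of the $W$ numerator in $f_0+\delta f_1$ is non-negative. Moreover all $K\ge\lambda$, and $K_W\le\lambda+M_W^2$. Discarding the positive neutral terms gives
\begin{equation}
\frac{8\pi^2\lambda}{m^2}\,(f_0+\delta f_1)\ge\frac{14-\delta}{48}\,\frac{g^2\lambda}{\lambda+M_W^2}
-\frac\delta4(e^2+g_V^2)-\frac76g_A^2-\frac{y^2}3~.
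\end{equation}
For $\lambda\ge9M_W^2$ and $\delta\le 2$, the right-hand side is at least $(0.225-0.116-0.095)g^2>0$. Every KK level heavier than $3M_W$ therefore increases $a_\mu$.

On $S^1/Z_2$ we have $M_j=j/R$, and the tower can be summed exactly. In $f_0+f_1$ one replaces
\begin{equation}
\frac1K\;\to\;\frac{\pi R\sqrt{K_0}\,\coth\big(\pi R\sqrt{K_0}\big)-1}{2K_0}~,\qquad K_0=K\big|_{\lambda=0}~.
\end{equation}
Expanding in $R$, and neglecting $y^2$ and $m^2/M_W^2$, gives
\begin{equation}
a_\mu^\KK=\frac{m^2R^2}{1536}\,(7g^2-3g'^2)
-\frac{\pi^2m^2R^4}{720}\Big[\frac{17}{80}g^2M_W^2+\frac{g_V^2-29g_A^2}{60}M_Z^2\Big]+O(R^6)~.
\end{equation}
With $\alpha=1/137$ and $s^2=0.231$, which reproduce the numerical normalization of Ref.~\cite{AD}, this is
\begin{equation}
a_\mu^\KK\approx+1.76\times10^{-11}\,\Big(\frac{1~{\rm TeV}}{1/R}\Big)^2\,\big[1-0.56\,(M_WR)^2\big]~.
\label{num5}
\end{equation}

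The result extends to boundary terms \cite{FMP} of a common size $r\ge0$. On the interval $0\le z\le L=\pi R$, multiply every term that involves only even fields and 4-dimensional derivatives by $w=1+r[\delta(z)+\delta(z-L)]$. Even fields then have the scalar product $\int w\,dz$ and odd fields have $\int dz$. With adjoints taken in these products, $\Delta_0=d^\dagger d$ and $\Delta_1=dd^\dagger$, and the zero modes stay constant. Every vertex used above has one constant leg, so its overlap integral is one of these two scalar products. The derivation of Eq.~(\ref{main}) is therefore unchanged.

The even modes are now $\cos[Mz+\arctan(rM)]$, and their masses solve
\begin{equation}
M_jL+2\arctan(rM_j)=j\pi~.
\label{spec}
\end{equation}
The $M_j^2$ are the zeros of $[(1-r^2M^2)\sin ML+2rM\cos ML]/M$, an entire function of order $1/2$ in $M^2$. Its first two Taylor coefficients determine $\sum_jM_j^{-2}$. To leading order in $M_W^2/M_1^2$ we obtain
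\begin{equation}
a_\mu^\KK=\frac{m^2(7g^2-3g'^2)}{256\pi^2}\;\frac{L^3/6+rL^2+r^2L}{L+2r}~.
\end{equation}
The left-hand side of Eq.~(\ref{spec}) is an increasing concave function of the mass that vanishes at the origin, so $M_j\ge jM_1$. Hence $1<M_1^2\sum_jM_j^{-2}\le\pi^2/6$, and at this order
\begin{equation}
1.07\times10^{-11}\;<\;a_\mu^\KK\,\Big(\frac{M_1}{1~{\rm TeV}}\Big)^2\;\le\;1.76\times10^{-11}
\end{equation}
for all $r\ge0$. The upper value is attained at $r=0$, and the lower one is approached as $r\to\infty$.

\section{The 6-dimensional standard model and the renormalization of $g_\mu-2$}

Let $X$ now be an oriented surface of area $V$, possibly with orbifold cone points. The sum in Eq.~(\ref{main}) diverges logarithmically and must be combined with the dimension-ten dipole operators. In the normalization of Ref.~\cite{AD}, the hypercharge and $SU(2)_W$ operators have coefficients $c_B/M_s^2$ and $c_W/M_s^2$, and contribute
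\begin{equation}
a_\mu^{\rm op}=\frac{2m^2c}{M_s^2}~,\qquad c=c_B+c_W~.
\end{equation}
We keep these operators at tree level and the couplings of Section 2 at one loop. Operators localized at the cone points are of higher order in $1/(VM_s^2)$ and are omitted.

Analytic regulators for KK sums have been used before, for example in Refs.~\cite{FH,heat}. Here the continuation to $d=4-2\epsilon$ provides one. Define $\zeta_X(t)=\sum_{\lambda>0}\lambda^{-t}$, summed over the spectrum of $\Delta_0$. The heat trace is $V/(4\pi T)+O(1)$ at small time $T$, so
\begin{equation}
\zeta_X(1+\epsilon)=\frac V{4\pi}\Big[\frac1\epsilon+\ln V+\kappa_X+O(\epsilon)\Big]~.
\label{zeta}
\end{equation}
This defines a number $\kappa_X$ that depends on the shape of $X$ but not on its size.

By Eqs.~(\ref{nneutral}) and (\ref{ncharged}), the one-form integrand now enters each level with multiplicity $2+(d-4)=2-2\epsilon$. Let $\Lambda$ be the $\overline{\rm MS}$ scale. Separating the leading large-$\lambda$ term of Eq.~(\ref{master}) with the help of Eq.~(\ref{asym}), we get
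\begin{equation}
a_\mu^\KK=\frac{m^2}{384\pi^2}\Big[b+\epsilon\,(g^2+11g'^2)\Big]\Lambda^{2\epsilon}\zeta_X(1+\epsilon)+{\cal R}_X+O(\epsilon)~,
\end{equation}
where
\begin{equation}
b=10\,(g^2-g'^2)+4y^2~,\qquad
{\cal R}_X=\sum_{\lambda>0}\Big[f_0(\lambda)+2f_1(\lambda)-\frac{m^2b}{384\pi^2\lambda}\Big]~.
\end{equation}
The remainder ${\cal R}_X$ converges absolutely, since its terms are $O(\lambda^{-2})$. Each of them is smaller than the corresponding leading term by a factor of order $M_W^2/\lambda$.

The pole is proportional to $Vb=10(\hat g^2-\hat g'^2)+4\hat y^2$, which involves only 6-dimensional couplings. A single bulk counterterm for $c$ therefore removes it on every $X$, and no localized counterterm is needed for $a_\mu$ at this order. After minimal subtraction, the total shift from the standard model value is
\begin{equation}
\delta a_\mu=\frac{2m^2c(\Lambda)}{M_s^2}
+\frac{m^2V}{1536\pi^3}\Big\{b\,\big[\ln(\Lambda^2V)+\kappa_X\big]+g^2+11g'^2\Big\}+{\cal R}_X~.
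\label{six}
\end{equation}
Independence of $\Lambda$ gives the renormalization group equation
\begin{equation}
\frac d{d\ln\Lambda}\,\frac{c_B+c_W}{M_s^2}=-\frac{10\,(\hat g^2-\hat g'^2)+4\hat y^2}{1536\pi^3}~.
\label{rge}
\end{equation}
The coefficients of Ref.~\cite{AD} would give $-6g^2-10g'^2$ in place of $b$, and thus running in the opposite direction.

The constant $\kappa_X$ can be found in closed form. For $X=T^2/Z_N$ with modulus $\tau=\tau_1+i\tau_2$, the covering torus has area $NV$ and eigenvalues $4\pi^2|j+k\tau|^2/(NV\tau_2)$, with $j,k$ integers. The group $Z_N$ acts freely on the nonzero momenta, so $\zeta_X$ is $1/N$ times the zeta function of the torus. Kronecker's limit formula \cite{Siegel} states that
\begin{equation}
\sum_{(j,k)\ne(0,0)}\frac{\tau_2^{1+\epsilon}}{|j+k\tau|^{2+2\epsilon}}
=\pi\Big[\frac1\epsilon+2\gamma_E-\ln\big(4\tau_2|\eta(\tau)|^4\big)\Big]+O(\epsilon)~,
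\end{equation}
where $\eta$ is the Dedekind function. For the round sphere of unit radius, the summand of $\zeta_X(t)=\sum_{l\ge1}(2l+1)[l(l+1)]^{-t}$ differs from $2l^{1-2t}$ by a series that converges uniformly near $t=1$, where it sums to $-1$. Hence $\zeta_X(1+\epsilon)=1/\epsilon+2\gamma_E-1+O(\epsilon)$. Comparing both expansions with Eq.~(\ref{zeta}),
\begin{equation}
\kappa_{T^2/Z_N}=2\gamma_E+\ln\frac N{16\pi^2\tau_2|\eta(\tau)|^4}~,\qquad
\kappa_{S^2}=2\gamma_E-1-\ln4\pi~.
\end{equation}
The values for the symmetric shapes are
\begin{center}
\begin{tabular}{c|cccccc}
$X$&$S^2$&$T^2/Z_2$&$T^2/Z_2$&$T^2/Z_3$&$T^2/Z_4$&$T^2/Z_6$\\
$\tau$& &$e^{i\pi/3}$&$i$&$e^{i\pi/3}$&$i$&$e^{i\pi/3}$\\ \hline
$\kappa_X$&$-2.377$&$-2.181$&$-2.160$&$-1.775$&$-1.467$&$-1.082$
\end{tabular}
\end{center}

Two compactifications of the same 6-dimensional theory with equal areas share the value of $c(\Lambda)$. The difference of their predictions for $a_\mu$ is then calculable, and one can ask which shape gives the smallest value. Two known theorems settle this. The function $\tau_2|\eta(\tau)|^4$ is largest on the hexagonal lattice \cite{OPS}, so every flat $T^2/Z_N$ has $\kappa_X\ge-2.181$. Among smooth metrics of given area on the sphere, the round one minimizes the finite part of $\zeta_X$ at $t=1$ \cite{Morpurgo}. A smooth oriented surface satisfying (i) and (ii) has no harmonic one-forms, and so is a sphere. Consequently
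\begin{equation}
\kappa_X\ge2\gamma_E-1-\ln4\pi
\end{equation}
for all smooth oriented $X$ and all flat $T^2/Z_N$. Since $b>0$, the round sphere minimizes $\delta a_\mu-{\cal R}_X$ in this class at fixed area, whatever the value of $c$.

For the square $T^2/Z_2$ of Ref.~\cite{AD}, $V=2\pi^2R^2$ and $\ln V+\kappa_X=\ln R^2+0.823$. Setting $\Lambda=M_s$ and neglecting ${\cal R}_X$, Eq.~(\ref{six}) becomes
\begin{equation}
\delta a_\mu\approx\bigg\{89\,c(M_s)\Big(\frac{5~{\rm TeV}}{M_s}\Big)^2
+\Big[2.57\ln(M_sR)+1.85\Big]\Big(\frac{1~{\rm TeV}}{1/R}\Big)^2\bigg\}\times10^{-11}~.
\end{equation}
On the chiral square with the same lightest KK mass, the second term is half as large. For $1/R=1$ TeV and $M_s=5$ TeV, the loop term on $T^2/Z_2$ is $+6.0\times10^{-11}$. The difference between experiment and the standard model prediction reported in 2025 is $38(63)\times10^{-11}$ \cite{exp,WP}. At this point in parameter space it corresponds to $c(M_s)=0.4\pm0.7$.

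\section{Conclusions}

For any compactification with chiral, covariantly constant lepton zero modes, the one-loop KK contribution to $a_\mu$ is given by Eqs.~(\ref{main})--(\ref{f1}), with exact dependence on the electroweak masses. For one extra dimension, and for two forming an oriented surface, every level above $3M_W$ contributes positively. This reverses the sign found in Refs.~\cite{AD,Rizzo}. We traced the difference from Ref.~\cite{AD} to two $W$ graphs, whose corrected values are supported by the independent computations of Refs.~\cite{CCC,FH}.

In six dimensions the divergence of the KK sum fixes the running of the dipole operator, Eq.~(\ref{rge}). After renormalization, the leading dependence on the shape of the extra dimensions is contained in the single constant $\kappa_X$.

These are one-loop results. Radiative splittings of the KK masses and the choice of scale in the gauge couplings enter at two loops. Fermion bulk masses and unequal boundary terms change the zero-mode overlaps and are not covered. For KK masses near 1 TeV the loop contribution is a few times $10^{-11}$, well below the uncertainty of the standard model prediction. The observation of Ref.~\cite{AD} that a short distance coefficient $c$ of order one would dominate in six dimensions thus remains valid, and Eq.~(\ref{six}) gives the loop correction needed to extract that coefficient.

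\begin{thebibliography}{99}
\bibitem{ACD} T.~Appelquist, H.-C.~Cheng and B.~A.~Dobrescu, hep-ph/0012100.
\bibitem{DP} B.~A.~Dobrescu and E.~Poppitz, Phys.\ Rev.\ Lett.\ {\bf 87} (2001) 031801.
\bibitem{ADW} K.~Agashe, N.~G.~Deshpande and G.-H.~Wu, hep-ph/0103235.
\bibitem{AD} T.~Appelquist and B.~A.~Dobrescu, hep-ph/0106140.
\bibitem{Rizzo} T.~G.~Rizzo, hep-ph/0106336.
\bibitem{HKP} G.-Y.~Huang, K.~Kong and S.~C.~Park, arXiv:1204.0522.
\bibitem{CCC} G.~Cacciapaglia, M.~Cirelli and G.~Cristadoro, hep-ph/0111288.
\bibitem{BPSW} A.~J.~Buras, A.~Poschenrieder, M.~Spranger and A.~Weiler, hep-ph/0306158.
\bibitem{FH} A.~Freitas and U.~Haisch, arXiv:0801.4346.
\bibitem{top} ``Effects of universal extra dimensions on top-quark electromagnetic interactions,'' arXiv:1908.06226.
\bibitem{BDR} M.~Beneke, P.~Dey and J.~Rohrwild, arXiv:1209.5897.
\bibitem{square} B.~A.~Dobrescu and E.~Pont\'on, hep-th/0401032.
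\bibitem{sphere} N.~Maru, T.~Nomura, J.~Sato and M.~Yamanaka, arXiv:0904.1909; H.~Dohi and K.~Oda, arXiv:1004.3722.
\bibitem{LM} H.~B.~Lawson and M.-L.~Michelsohn, {\it Spin Geometry} (Princeton, 1989), Ch.~II.
\bibitem{Fuji} K.~Fujikawa, Phys.\ Rev.\ D {\bf 7} (1973) 393.
\bibitem{SM} R.~Jackiw and S.~Weinberg, Phys.\ Rev.\ D {\bf 5} (1972) 2396; K.~Fujikawa, B.~W.~Lee and A.~I.~Sanda, Phys.\ Rev.\ D {\bf 6} (1972) 2923.
\bibitem{FMP} T.~Flacke, A.~Menon and D.~J.~Phalen, arXiv:0811.1598; T.~Flacke, K.~Kong and S.~C.~Park, arXiv:1303.0872.
\bibitem{heat} J.~A.~Ahuatzi-Avenda\~no, A.~J.~Correa-Le\'on, H.~Novales-S\'anchez, A.~Sierra-Mart\'inez and J.~J.~Toscano, arXiv:2612.00123.
\bibitem{Siegel} C.~L.~Siegel, {\it Lectures on Advanced Analytic Number Theory} (Tata Institute, 1961), Ch.~1.
\bibitem{OPS} B.~Osgood, R.~Phillips and P.~Sarnak, J.\ Funct.\ Anal.\ {\bf 80} (1988) 148.
\bibitem{Morpurgo} C.~Morpurgo, Geom.\ Funct.\ Anal.\ {\bf 6} (1996) 146; see also J.~Steiner, Duke Math.\ J.\ {\bf 129} (2005) 63.
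\bibitem{exp} Muon $g-2$ Collaboration, arXiv:2506.03069.
\bibitem{WP} R.~Aliberti {\it et al.}, arXiv:2505.21476.
\end{thebibliography}

\end{document}
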